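\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\MPB}{\mathit{MPB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bj}{\bar{\jmath}}

\title{Competitive Equilibrium with Chores:\\
Short Proofs for the Algorithms and the Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of a competitive equilibrium (CE) for divisible
chores with linear disutilities. Chaudhury, Garg, McGlaughlin and Mehta showed
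that CE with equal incomes (CEEI) has a combinatorial approximation scheme,
whereas approximate CE in the exchange model is PPAD-hard. We give short proofs
of both of their main theorems, each in a stronger form:
\begin{itemize}
\item For $n$ agents and $m$ chores, a $(1-\eps)$-approximate CEEI can be found
in time $\tO(n^2m^2/\eps^2)$. The only subroutine is Dijkstra's algorithm, and
convergence follows from the ratio of two multinomial coefficients. When the
disutilities are powers of $1+\alpha$, repeated minimum cuts find an exact CEEI
in time $\tO(n^2m^2/\alpha^2)$.
\item In the exchange model, finding a $(1-\eps)$-approximate CE is PPAD-hard
under their sufficient conditions for existence, even for a constant $\eps$.
The reduction uses one chore per pure strategy and one kind of agent, and it
has no amplification chain.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{competitive equilibrium (CE)} divides items among agents by means of
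prices: every agent takes a bundle that is best for her at those prices, and
nothing is left over. In the \emph{exchange model}, an agent's budget is the
value of the items she brings. In \emph{competitive equilibrium with equal
incomes (CEEI)}, all budgets are the same. Preferences are linear throughout
this paper.

\paragraph{CE with goods.} When agents like the items, equilibria are described
by convex programs, starting with~\cite{EG59}, and both models have
combinatorial polynomial-time algorithms~\cite{DPSV08,DM15}.

\paragraph{CE with chores.} When agents dislike the items and must be paid to
take them, even the set of CEEI can be disconnected~\cite{BMSY17}. The first
FPTAS for CEEI was an exterior point method~\cite{BCM22}. Chaudhury, Garg,
McGlaughlin and Mehta~\cite{CGMM22a} then proved two main theorems, which
together separate the two models unless PPAD${}={}$P. Our purpose is to give
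simple proofs of both.

Their first theorem provides combinatorial algorithms for approximate CEEI, in
time $\tO(n^4m^2/\eps^2)$, and for exact CEEI on \emph{$\alpha$-rounded}
instances, where every finite disutility is an integer power of $1+\alpha$. We
prove it with the first bound reduced by a factor of $n^2$.

\begin{theorem}\label{thm:alg}
For $n$ agents and $m$ chores, combinatorial algorithms find
\begin{itemize}
\item a $(1-\eps)$-approximate CEEI in time $\tO(n^2m^2/\eps^2)$, and
\item an exact CEEI of an $\alpha$-rounded instance in time
$\tO(n^2m^2/\alpha^2)$.
\end{itemize}
\end{theorem}

As in~\cite{CGMM22a}, we take $\eps,\alpha\in(0,1]$, time counts arithmetic
operations and comparisons, and $\tO$ hides logarithms of $n$, $m$ and the
range of the disutilities.

The simplest earlier proofs of an FPTAS that we know are those
of~\cite{CKMN24} and~\cite{Mur26}. In every iteration they solve a linear
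program or a minimum-cost flow problem, respectively, and they then convert the
error in the earnings into a quadratic gain in an objective. Our iteration is
one run of Dijkstra's algorithm. No conversion is needed, because the gain in
our potential is the very ratio that the stopping rule tests. For the exact
algorithm we take the update rule of~\cite{QFLLC26} and show that on rounded
instances it needs no slack.

The second theorem of~\cite{CGMM22a} says that finding a
$(1-1/\mathrm{poly}(n))$-approximate CE in the exchange model is PPAD-hard, even
under conditions $SC_1$ and $SC_2$ that guarantee existence
(Section~\ref{sec:model}). We know of no other proof of it. The reduction passes
each player's strategy through a chain of $\Theta(\log n)$ gadgets and verifies
five properties of the resulting market. Ours has no chain and rests on two
short lemmas. It also gives hardness for a constant error, which to our
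knowledge is new.

\begin{theorem}\label{thm:hard}
On exchange instances satisfying $SC_1$ and $SC_2$, finding a
$(1-\eps)$-approximate CE is PPAD-hard for $\eps=1/n$, and even for some
absolute constant $\eps>0$.
\end{theorem}

Our proofs use no lemma of~\cite{CGMM22a} and no earlier result about markets.
We rely only on Dijkstra's algorithm, a maximum-flow algorithm, and the hardness
of polymatrix games. For $\eps=1/n$ we start from the same hardness
result~\cite{CPY17} as the original proof.

\medskip
\noindent{\bf Organization of the rest of the paper.}
Section~\ref{sec:model} fixes the definitions and explains the ideas and their
origins. Section~\ref{sec:rw} covers other related work. The complete proofs of
Theorems~\ref{thm:alg} and~\ref{thm:hard} are in Sections~\ref{sec:alg}
and~\ref{sec:hard}, which can be read independently.

\section{Model and Technical Overview}\label{sec:model}

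There are agents $[n]$ and divisible chores $[m]$, with one unit of each chore.
A unit of chore $j$ causes agent $i$ disutility $d_{ij}\in(0,\infty]$, and she
cannot be assigned a chore with $d_{ij}=\infty$. At prices $p$, her
\emph{minimum pain per buck} is $\MPB_i=\min_j d_{ij}/p_j$, where a zero price
gives an infinite ratio. The chores of finite disutility that attain this
minimum are her \emph{MPB chores}.

\medskip
\noindent{\bf Exchange model.} Agent $i$ owns $w_{ij}\ge0$ units of chore $j$,
where $\sum_i w_{ij}=1$. Her budget, the amount she has to earn, is
$B_i=\sum_j w_{ij}p_j$. We use the notion of approximation
from~\cite{BCM22,CGMM22a}, in which only the earnings are relaxed.

\begin{definition}\label{def:ce}
A nonzero price vector $p\ge0$ and an allocation $x\ge0$ form a
\emph{$(1-\eps)$-approximate CE} if
\begin{enumerate}
\setlength\itemsep{0em}
\item $\sum_i x_{ij}=1$ for every chore $j$;
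\item $x_{ij}>0$ only if $j$ is an MPB chore of $i$;
\item $(1-\eps)B_i\le\sum_j p_jx_{ij}\le(1+\eps)B_i$ for every agent $i$.
\end{enumerate}
The case $\eps=0$ is an exact CE.
\end{definition}

We abbreviate $(1-\eps)z\le y\le(1+\eps)z$ as $y=(1\pm\eps)z$. The \emph{economy
graph} has an arc from agent $i$ to agent $i'$ if $i$ owns part of a chore that
$i'$ can do. The \emph{disutility graph} joins each agent to the chores she can
do. The following two conditions together guarantee that a CE
exists~\cite{CGMM22b}.
\begin{itemize}
\setlength\itemsep{0em}
\item[$SC_1$.] The economy graph is strongly connected.
\item[$SC_2$.] The disutility graph is a disjoint union of complete bipartite
graphs.
\end{itemize}

\paragraph{CEEI model.} Here $B_i=1$ for every agent. Like its counterpart
in~\cite{CGMM22a}, Theorem~\ref{thm:alg} concerns instances that satisfy $SC_2$.
The components of such an instance can be solved separately, so we may assume
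that all disutilities are finite. Let $d_{\min}$ and $d_{\max}$ be the smallest
and the largest of them, and let $D=d_{\max}/d_{\min}$.

\subsection{Combinatorial Algorithms for the CEEI Model}

The algorithm of~\cite{CGMM22a} keeps the chores fully allocated and works
towards equal earnings, with the product of the agents' disutilities as its
potential. It needs balanced flows, a separate rule for cheap chores, and an
amortized analysis over runs of iterations.

\paragraph{Money as tokens.} We make the earnings equal from the outset. Each
agent has $K$ indivisible tokens, which stand for the money she earns, and she
places them on MPB chores. It remains to make the number $q_j$ of tokens on each
chore roughly proportional to its price. This is an apportionment problem, and
we use the test of Jefferson and D'Hondt~\cite{BY82}: a token should pass from
chore $a$ to chore $b$ when $p_b/(q_b+1)$ exceeds $p_a/q_a$.

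We pass it along a shortest augmenting path. This multiplies the product of the
tokens' disutilities by at least $p_b/p_a$, and it multiplies the multinomial
coefficient of $q$ by exactly $q_a/(q_b+1)$. The product of these two quantities
is our potential.

The augmentation is the classical successive shortest path step~\cite{EK72},
written multiplicatively. Money moves in fixed units in Orlin's algorithm for
goods~\cite{Orl10}. The closest work is that of Murhekar~\cite{Mur26}, who also
keeps payouts distinct from prices. He minimizes $\sum_{i,j}f_{ij}\log d_{ij}$
over money flows $f$ with payouts $q$, subtracts $\sum_jq_j\log q_j$ as in
Shmyrev's program~\cite{Shm09}, and maximizes over $q$ by mirror ascent. By
Stirling's formula, the logarithm of our potential is a discrete form of his
objective. His method makes $\tO(n/\eps^2)$ minimum-cost flow computations, so
our advantage over it lies in the proof rather than the running time. With
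tokens we need no minimum-cost flow solver, no duality and no entropy estimate.

\paragraph{Rounded disutilities.} Give every agent a wage per unit of pain, and
price each chore at the lowest bid. If the chores cannot be shared out for equal
pay, a minimum cut finds a set of agents who win too much work, and we raise
their wages. Qin et al.~\cite{QFLLC26} use this rule with slack in both the MPB
condition and the earnings, and they derive progress from the slack. We observe
that on rounded instances the strict concavity of the logarithm gives progress
with no slack at all, so the output is exact. Our potential here is the dual
Eisenberg--Gale objective of~\cite{CKMN24} in scale-free form.

\subsection{PPAD-Hardness for the Exchange Model}

Following~\cite{CDDT09,CPY17,CGMM22a}, we represent a player with two strategies
by a pair of chores, and we write the payoffs into the endowments. The
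difficulty is that a small difference in payoffs must push the two prices to an
extreme. The gadget of~\cite{CGMM22a} magnifies a difference by a factor of
$3/2$, which is why a chain of gadgets is needed there.

We instead build a market for the pair in which \emph{every} price ratio is
nearly an equilibrium. Take $2N$ agents with equal budgets and disutilities
$(k,\,2N+1-k)$ for $k=1,\dots,2N$. At prices $(t,1-t)$, the first chore attracts
the agents with $k<(2N+1)t$. They make up a $t$ fraction of the agents, up to
$\cO(1/N)$, and the chore pays a $t$ fraction of the money. So the market almost
clears whatever $t$ is.

Now raise the budgets of the first $N$ agents slightly. The first chore is then
overdemanded at every interior value of $t$, and the market can clear only with
$t$ near $0$. This is a best response, obtained in a single step, and $(t,1-t)$
can be read directly as a mixed strategy.

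\section{Applications and Further Related Work}\label{sec:rw}

A CEEI is envy-free and Pareto optimal~\cite{BMSY17}, which makes it a natural
rule for sharing work. A variant with earning limits is used to compute
approximately EFX allocations of indivisible chores. That application is the
goal of~\cite{Mur26,QFLLC26}, whose algorithms handle the limits; we do not
treat them.

Other approximation methods for Fisher markets with chores use
difference-of-convex programming~\cite{CJS24} or
t\^atonnement~\cite{CKMN25}. Computing an exact equilibrium of a linear Fisher
market with chores was recently shown to be
CLS-complete~\cite{KMN26,LMTYZ26}. Besides its two main theorems,
\cite{CGMM22a} contains a PLS membership result and an application to
indivisible chores with bivalued preferences, which we do not revisit.

\section{Combinatorial Algorithms}\label{sec:alg}

Let $\eta=\eps/3$ and $K=\lceil m/\eta\rceil$. Every agent has $K$ tokens, each
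lying on some chore. Let $f_{ij}$ be the number of tokens of agent $i$ on chore
$j$, and put
\[
q_j=\sum_i f_{ij},\qquad C(f)=\prod_{i,j}d_{ij}^{\,f_{ij}}.
\]
We call $(f,p)$ a \emph{state} if all prices are positive, every token lies on
an MPB chore of its owner, and every chore is an MPB chore of some agent.

\subsection{Price and Token Update}

\begin{lemma}\label{lem:transfer}
Let $(f,p)$ be a state, and let $a\ne b$ be chores with $q_a>0$. In time
$\cO(nm\log(n+m))$ we can find a state $(f',p')$ in which $a$ has one token
fewer, $b$ has one token more, every other chore has as many as before, and
$C(f')\ge(p_b/p_a)\,C(f)$.
\end{lemma}

\begin{proof}
Form a directed graph on the agents and chores. It has an arc $i\to j$ of length
$d_{ij}$ for every agent $i$ and chore $j$, and an arc $j\to i$ of length
$1/d_{ij}$ whenever $f_{ij}>0$. The length of a path is the \emph{product} of
its arc lengths. Every vertex is reachable from $a$, because $q_a>0$ and every
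agent has a token.

Set $\ell(j)=p_j$ for chores and $\ell(i)=1/\MPB_i$ for agents. Since $(f,p)$ is
a state, every arc $u\to v$ has length at least $\ell(v)/\ell(u)$. This has two
consequences. First, every path from $a$ to $b$ has length at least $p_b/p_a$.
Second, multiplying each arc length by $\ell(u)/\ell(v)$ makes all lengths at
least $1$ and preserves shortest paths. So Dijkstra's algorithm finds a
shortest-path tree rooted at $a$ in the stated time.

Let $\ell'(v)$ be the distance from $a$ to $v$ in the original lengths, and set
$p'_j=\ell'(j)$. The arc $i\to j$ shows that
\[
d_{ij}/p'_j\ \ge\ 1/\ell'(i)\qquad\text{for all } i,j.
\]
Equality holds if $i\to j$ is a tree arc. It also holds if $f_{ij}>0$, because
of the arc $j\to i$. In both cases $j$ is an MPB chore of $i$ at prices $p'$.
These cases cover every chore, since $a$ carries a token and every other chore
has a parent in the tree.

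Now follow the tree path from $a$ to $b$, and for each segment $j\to i\to j'$
move one token of agent $i$ from $j$ to $j'$. Tokens arrive only along tree
arcs, so $(f',p')$ is a state. The counts change as required, and $C(f')/C(f)$
equals the length of the path, which is at least $p_b/p_a$.
\end{proof}

\subsection{Main Algorithm}

\begin{algorithm}[H]
\caption{Approximate CEEI}\label{alg:approx}
\begin{algorithmic}[1]
\State Put all tokens on chore $1$, and set $p_j\gets\min_i d_{ij}/d_{i1}$ for
every $j$.
\Loop
  \State $a\gets$ a chore minimizing $p_j/q_j$ among those with $q_j>0$.
  \State $b\gets$ a chore maximizing $p_j/(q_j+1)$.
  \State \textbf{if} $p_b/(q_b+1)\le(1+\eta)\,p_a/q_a$ \textbf{then} leave the
  loop.
  \State Update $(f,p)$ by Lemma~\ref{lem:transfer}.
\EndLoop
\State Scale $p$ so that $p_a/q_a=1/K$.
\State If $q_j>0$, set $x_{ij}\gets f_{ij}/q_j$. If $q_j=0$, give all of $j$ to
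an agent for whom it is an MPB chore.
\State \Return $(x,p)$.
\end{algorithmic}
\end{algorithm}

The first line produces a state. Indeed, $p_1=1$ and $d_{ij}/p_j\ge d_{i1}$ for
all $i,j$, and for each $j$ some agent attains equality. When the test in line~5
fails we have $a\ne b$, so Lemma~\ref{lem:transfer} applies. Hence $(f,p)$ is a
state throughout.

\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:approx} is a $(1-\eps)$-approximate CEEI.
\end{lemma}

\begin{proof}
By construction every chore is fully allocated, and only to agents for whom it
is an MPB chore. After scaling, the choice of $a$ and $b$ and the stopping rule
give
\[
q_j\ \le\ Kp_j\ \le\ (1+\eta)(q_j+1)\qquad\text{for every } j.
\]
Multiply by $x_{ij}$ and sum over $j$. Since $q_jx_{ij}=f_{ij}$ and
$\sum_jx_{ij}\le m\le\eta K$, we get
\[
1\ \le\ \sum_jp_jx_{ij}\ \le\ (1+\eta)^2\ \le\ 1+\eps.\qedhere
\]
\end{proof}

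\begin{lemma}\label{lem:converge}
Algorithm~\ref{alg:approx} makes $\cO(nm\log(mD)/\eps^2)$ updates.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Psi=\frac{(nK)!}{q_1!\cdots q_m!}\cdot C(f).
\]
By Lemma~\ref{lem:transfer}, an update multiplies $\Psi$ by at least
$\frac{q_a}{q_b+1}\cdot\frac{p_b}{p_a}$. This exceeds $1+\eta$, because the test
in line~5 failed. The multinomial coefficient lies between $1$ and $m^{nK}$, so
$d_{\min}^{\,nK}\le\Psi\le(md_{\max})^{nK}$. Hence there are at most
$nK\ln(mD)/\ln(1+\eta)$ updates.
\end{proof}

\subsection{Exact CEEI for Rounded Disutilities}

Now let every $d_{ij}$ be an integer power of $1+\alpha$. Given positive
\emph{wages} $\beta_1,\dots,\beta_n$, agent $i$ \emph{bids} $\beta_id_{ij}$ for
chore $j$. Put
\[
p_j=\min_i\beta_id_{ij},\qquad P=\sum_jp_j.
\]
Agent $i$ \emph{wins} chore $j$ if $\beta_id_{ij}=p_j$; a chore may have several
winners. A chore that $i$ wins is one of her MPB chores, since
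$d_{ik}/p_k\ge1/\beta_i$ for all $k$, with equality on the chores she wins.

The network $G_\beta$ has an arc of capacity $p_j$ from the source to each chore
$j$, an arc of infinite capacity from each chore to each of its winners, and an
arc of capacity $P/n$ from each agent to the sink.

\begin{algorithm}[H]
\caption{Exact CEEI for $\alpha$-rounded instances}\label{alg:exact}
\begin{algorithmic}[1]
\State $\beta_i\gets1$ for every agent $i$.
\While{the maximum flow in $G_\beta$ has value less than $P$}
  \State $S\gets$ the agents on the source side of a minimum cut.
  \State $\beta_i\gets(1+\alpha)\beta_i$ for every $i\in S$; recompute $p$ and
  $P$.
\EndWhile
\State \Return the prices $np/P$ and the allocation
$x_{ij}=(\text{flow from $j$ to $i$})/p_j$.
\end{algorithmic}
\end{algorithm}

A flow of value $P$ saturates all arcs at the source and at the sink. So the
output allocates every chore fully to its winners and pays every agent exactly
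$1$. It is therefore an exact CEEI.

\begin{lemma}\label{lem:exact}
Algorithm~\ref{alg:exact} makes at most $4(1+1/\alpha)^2\,n\ln D$ updates.
\end{lemma}

\begin{proof}
Consider the potential $\Phi=\sum_i\ln(P/\beta_i)$. Initially
$\Phi\ge n\ln(md_{\min})$. At all times $\Phi\le n\ln(md_{\max})$, because
$P\le\beta_i\,md_{\max}$ for every $i$. So it suffices to show that an update
increases $\Phi$ by at least $c/4$, where $c=\alpha^2/(1+\alpha)^2$.

Let $J$ be the set of chores on the source side of the cut, and let $s=|S|/n$.
The cut has capacity less than $P$. Thus every winner of a chore in $J$ lies in
$S$, and $\sum_{j\in J}p_j>sP$. In particular $0<|S|<n$, which gives
$ns(1-s)\ge1/2$.

All bids are powers of $1+\alpha$, so a losing bid for $j$ is at least
$(1+\alpha)p_j$. The update therefore multiplies every price in $J$ by
$1+\alpha$, and it lowers no price. Hence $P$ grows by a factor of at least
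$1+s\alpha$, and $\Phi$ grows by at least $nh(s)$, where
\[
h(s)=\ln(1+s\alpha)-s\ln(1+\alpha).
\]
Since $h(0)=h(1)=0$ and $h''\le-c$ on $[0,1]$, we have $h(s)\ge cs(1-s)/2$. Thus
$nh(s)\ge c/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemmas~\ref{lem:transfer}--\ref{lem:converge} give the first part, with running
time $\cO(n^2m^2\log(n+m)\log(2mD)/\eps^2)$.

A maximum flow and a minimum cut in a bipartite network with sides of sizes
$n_1\le n_2$ can be computed combinatorially in time
$\cO(n_1^2n_2)$~\cite{GMF87}. For $G_\beta$ this is $\cO(nm\min\{n,m\})$, which
is $\cO(nm^2)$. Lemma~\ref{lem:exact} then gives the second part, with running
time $\cO(n^2m^2\log(2D)/\alpha^2)$.

The numbers involved stay small. In the loop of Algorithm~\ref{alg:approx},
every price is a product of at most $2m$ disutilities and their inverses. In
Algorithm~\ref{alg:exact}, every wage is a power of $1+\alpha$ whose exponent is
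at most the number of updates.
\end{proof}

\section{PPAD-Hardness for the Exchange Model}\label{sec:hard}

We reduce from polymatrix games with $r$ players, where player $i$ has the two
strategies $2i-1$ and $2i$. For $j\in[2r]$, let $\bj$ be the other strategy of
the same player.

\begin{problem}[Polymatrix Game]\label{prob:game}
\textbf{Given:} $\delta\in(0,1]$ and a nonnegative rational $2r\times2r$ matrix
$\M$ whose row and column sums are at most $1$. For a vector $y$, write
$u_j(y)=\sum_\ell y_\ell\,\M_{\ell j}$.

\noindent\textbf{Find:} $y\ge0$ such that, for every $j$, we have
$y_j+y_{\bj}=1$ and
\[
u_{\bj}(y)>u_j(y)+\delta\ \Longrightarrow\ y_j=0.
\]
\end{problem}

\begin{fact}\label{fact:game}
Problem~\ref{prob:game} is PPAD-hard
\textup{(a)} for $\delta=1/(2r^2)$~\textup{\cite{CPY17}}, and
\textup{(b)} for some absolute constant $\delta>0$~\textup{\cite{Rub18}}.
\end{fact}

Both parts are rescalings of the published statements. Chen, Paparas and
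Yannakakis prove hardness for matrices with entries in $[0,1]$ and error $1/r$,
and we divide by $2r$. Rubinstein proves hardness for a constant error in
two-strategy polymatrix games of degree $3$ with payoffs in $[0,1]$. There each
row and column has at most six nonzero entries, and we divide by $6$.

\subsection{Agent and Chore Sets}

Set
\[
\lambda=\delta/16,\qquad N=\lceil\lambda^{-3}\rceil,\qquad \eps=1/N,
\]
so that $\lambda\le1/16$ and $\eps\le\lambda^3\le\lambda^2/16$. For every
strategy $j\in[2r]$, the market has one chore $j$ and one \emph{team} $j$ of $N$
agents.

\paragraph{Disutilities.} For $k\in[N]$, member $k$ of team $j$ has disutility
$k$ for chore $j$, disutility $2N+1-k$ for chore $\bj$, and infinite disutility
for all other chores. The disutility graph consists of one complete bipartite
graph per player, so $SC_2$ holds.

\paragraph{Endowments.} Team $j$ first receives $\lambda\M_{\ell\bj}$ units of
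each chore $\ell$. Since row sums are at most $1$, at least $1-\lambda$ units of
every chore remain. This remainder is divided equally among the $2r$ teams. The
members of a team share its endowment equally. Every agent owns part of every
chore, so the economy graph is complete and $SC_1$ holds.

\subsection{Properties of Approximate Equilibria}

Fix a $(1-\eps)$-approximate CE of this market. Scale its prices so that one
team's share of the remainder is worth $1/2$. The total budget of team $j$ is
then
\begin{equation}\label{eq:budget}
W_j=\tfrac12+\lambda\,u_{\bj}(p).
\end{equation}
Teams $j$ and $\bj$ together do all of the chores $j$ and $\bj$ and nothing
else, so
\begin{equation}\label{eq:pair}
\pi_j:=p_j+p_{\bj}=(1\pm\eps)(W_j+W_{\bj}).
\end{equation}
In particular $\pi_j>0$. Define the \emph{price share} and the \emph{budget
share} of $j$ by
\[
t_j=\frac{p_j}{\pi_j},\qquad \sigma_j=\frac{W_j}{W_j+W_{\bj}}.
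\]

\paragraph{Price Level.} Prices are close to price shares.

\begin{lemma}\label{lem:level}
For every $j$, we have $W_j+W_{\bj}\le2$ and $|p_j-t_j|\le5\lambda$.
\end{lemma}

\begin{proof}
Let $p_{\max}$ be the largest price. Column sums are at most $1$, so
$0\le u_j(p)\le p_{\max}$ for all $j$. By~\eqref{eq:budget}
and~\eqref{eq:pair}, $p_{\max}\le(1+\eps)(1+2\lambda p_{\max})$, which forces
$p_{\max}\le2$. Hence $1\le W_j+W_{\bj}\le1+4\lambda\le2$. Now~\eqref{eq:pair}
gives $|p_j-t_j|=t_j\,|\pi_j-1|\le4\lambda+2\eps\le5\lambda$.
\end{proof}

\paragraph{Best Response.} If a team has a noticeably larger budget than its
partner team, then its chore pays almost nothing.

\begin{lemma}\label{lem:response}
If $\sigma_j\ge\frac12+\lambda^2$, then $t_j\le\lambda$.
\end{lemma}

\begin{proof}
Choose $c\in\{j,\bj\}$ with $t_c\le1/2$, and put $\tau=(2N+1)t_c$. No member of
team $\bar c$ works on chore $c$, since chore $\bar c$ pays at least as much and
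gives her strictly less disutility. Member $k$ of team $c$ compares $k/t_c$ with
$(2N+1-k)/(1-t_c)$. So she works only on $c$ if $k<\tau$, and she does not work
on $c$ if $k>\tau$. Somebody does chore $c$, so $1\le\tau\le N+\frac12$. Thus at
most $\tau$ agents work on $c$, and at least $\tau-1$ of them work on nothing
else.

Each member of team $c$ earns $(1\pm\eps)W_c/N$. By~\eqref{eq:pair}, her earning
divided by $\pi_c$ is $(1\pm3\eps)\sigma_c/N$, and so it lies between
$(\sigma_c-3\eps)/N$ and $(\sigma_c+3\eps)/N$. Chore $c$ pays out $t_c\pi_c$ in
total. Therefore
\begin{equation}\label{eq:count}
\frac{\tau-1}{N}\,(\sigma_c-3\eps)\ \le\ t_c\ \le\
\frac{\tau}{N}\,(\sigma_c+3\eps).
\end{equation}

Since $\tau/N=(2+\eps)t_c>0$, the right inequality gives
$\sigma_c\ge\frac1{2+\eps}-3\eps>\frac12-\lambda^2$. But
$\sigma_{\bj}\le\frac12-\lambda^2$, so $c=j$. Since $(\tau-1)/N\ge2t_j-\eps$ and
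$0\le\sigma_j-3\eps\le1$, the left inequality now gives
\[
t_j\ \ge\ 2t_j(\sigma_j-3\eps)-\eps\ \ge\ (1+\lambda^2)\,t_j-\eps.
\]
Hence $t_j\le\eps/\lambda^2\le\lambda$.
\end{proof}

We read off a strategy profile by rounding small price shares to zero:
\[
y_j=\begin{cases}
0&\text{if } t_j\le\lambda,\\
1&\text{if } t_j\ge1-\lambda,\\
t_j&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:decode}
The vector $y$ solves Problem~\ref{prob:game}.
\end{lemma}

\begin{proof}
Clearly $y\ge0$ and $y_j+y_{\bj}=1$. By Lemma~\ref{lem:level},
$|y_\ell-p_\ell|\le6\lambda$ for every $\ell$. Column sums are at most $1$, so
$|u_j(y)-u_j(p)|\le6\lambda$ for every $j$.

Suppose that $u_{\bj}(y)-u_j(y)>\delta=16\lambda$. Then
$u_{\bj}(p)-u_j(p)>4\lambda$, so $W_j-W_{\bj}>4\lambda^2$ by~\eqref{eq:budget}.
Using Lemma~\ref{lem:level} again,
\[
\sigma_j-\frac12=\frac{W_j-W_{\bj}}{2(W_j+W_{\bj})}>\lambda^2.
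\]
Lemma~\ref{lem:response} gives $t_j\le\lambda$, and so $y_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The market has $2r$ chores and $n=2rN$ agents, satisfies $SC_1$ and $SC_2$, and
can be built in time polynomial in the size of $\M$ and $1/\delta$. By
Lemma~\ref{lem:decode}, any $(1-1/N)$-approximate CE yields a solution of the
game in polynomial time. A $(1-1/n)$-approximate CE is such an equilibrium,
because $n\ge N$. So Fact~\ref{fact:game}(a) gives hardness for error $1/n$.
With Fact~\ref{fact:game}(b), $N$ is an absolute constant, and we obtain
hardness for the constant error $1/N$.
\end{proof}

\end{document}
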